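# Vortex solids at every rational flux and a first-order chiral transition in Bose-Hubbard models with complex hopping

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove ground-state ordering, uniformly in the volume, for Bose-Hubbard models with complex hopping on the square and honeycomb lattices. The regime is weak coupling and high filling, $U\rho\ll J\ll U\rho^2$. On the square lattice, translation symmetry is broken at every rational flux $f=p/q$. This holds for any hopping amplitudes, including isotropic ones, when the Hubbard repulsion is accompanied by generic on-site multi-body terms, which may be arbitrarily weak. It also holds for the pure two-body repulsion when the hopping is sufficiently anisotropic. On the honeycomb lattice, the Haldane-Bose-Hubbard model passes from the superfluid to the chiral superfluid by a first-order transition, with no mixed phase in between. Both results follow from a variational form of Pirogov-Sinai theory that allows Goldstone modes, a sign problem, and phases unrelated by symmetry.

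## I. Introduction

Optical lattices can give neutral atoms complex hopping amplitudes. Laser-assisted tunneling produces a uniform magnetic flux [1], and lattice shaking produces the Haldane model [2]. For bosons these phases frustrate the condensate, and several spatial patterns compete for the ground state.

On the square lattice, periodic vortex patterns were first studied in the classical frustrated XY model [3]. Mean-field and Bogoliubov treatments of the Bose-Hubbard model (BHM) also find them [4,5]. In particular, Powell *et al.* explained why a uniform condensate at rational flux is impossible and listed the mean-field patterns for $q\le5$. Kuno, Nakafuji and Ichinose [6] replaced the BHM by an effective quantum XY model and simulated it. They observed vortex solids at fourteen fluxes with $q\le9$ and expected one at every $p/q$.

For the Haldane-Bose-Hubbard model (HBHM), Vasić *et al.* [7] found a superfluid (SF) and a chiral superfluid (CSF). Their mean-field and numerical calculations gave a first-order transition between the two. The simulations of Ref. [6] instead indicated an intermediate SF+CSF phase.

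These calculations are approximate or limited to finite systems, and the standard rigorous methods do not apply. Quantum Pirogov-Sinai theory [8] perturbs a discrete classical model, whereas a condensate has gapless phase modes. The coherent-state method of Biskup, Chayes and Starr [9] requires reflection positivity and positive temperature. The quantum Peierls argument of Yin and Lucas [10] allows gapless systems but starts from a commuting Hamiltonian. I know of no published proof of either ordering phenomenon.

In this paper we treat the quantum Hamiltonians directly. We first show that every ground state lies, over almost the whole volume, near a single connected component of the set of mean-field minimizers. We then deduce vortex-solid order for all $p/q$, without having to find the pattern, and the first-order transition of the HBHM. The proof borrows coherent-state symbols from Lieb [11] and induction with metastable energies from Zahradník [12]. Its interpolation step uses the averaging device of geometric measure theory [13]. The new element is to replace the cluster expansion by measuring, cutting and reassembling quantum states.

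Section II introduces the model and its coherent-state representation. Section III proves the general theorem. Sections IV and V apply it to the square and honeycomb lattices, and Sec. VI summarizes the results and their limits.

## II. Bose-Hubbard model in a uniform magnetic field and its coherent-state representation

Let $f=p/q$ with $p,q$ coprime and $q\ge2$, and put $\omega=e^{2\pi if}$. We work on an $L\times L$ torus with $L=qN$ and sites $r=(x,y)$. The hopping operator is
$$A=\sum_{\mu=1,2}J_\mu(S_\mu+S_\mu^\dagger),\qquad S_1\psi(x,y)=\omega^y\psi(x+1,y),\qquad S_2\psi(x,y)=\psi(x,y+1),$$
with $J_\mu>0$. Let $\lambda_0$ be the top of its spectrum and $K=\lambda_0-A$. The Hamiltonian is
$$H=a^\dagger Ka+g\rho\sum_r\sum_{k=1}^{k_0}w_k\,\rho^{-k}a_r^ka_r^{\dagger k},\qquad w_1=-2,\quad w_2=1,\quad w_{k_0}>0. \tag{1}$$
Here $a_r^ka_r^{\dagger k}=(n_r+1)\cdots(n_r+k)$, and $\rho$ sets the scale of the filling.

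For $k_0=2$, Eq. (1) is the BHM with repulsion $U\sum_rn_r^2$, where $U=g/\rho$, at chemical potential $2U\rho-3U-\lambda_0$. The terms with $k\ge3$ are on-site multi-body interactions, of the kind generated by virtual transitions to higher bands [14]. We shall take $g=U\rho$ small and $g\rho=U\rho^2$ large.

A density matrix $\varpi$ defines a probability density proportional to $\langle z|\varpi|z\rangle$, where $|z\rangle$ is a product of coherent states. We call the resulting distribution of $\psi=z/\sqrt\rho$ a *Husimi law* and denote expectation by $\mathbb E$. Antinormal ordering gives the exact identity
$$\langle H\rangle=\rho\,\mathbb E\,\mathcal E(\psi)+\text{const},\qquad \mathcal E(\psi)=\langle\psi,K\psi\rangle+g\sum_r\sum_kw_k|\psi_r|^{2k}. \tag{2}$$
Ground states therefore minimize $\mathbb E\,\mathcal E$ among Husimi laws. We need only three properties of these laws.

1. Marginals, products and mixtures of Husimi laws are Husimi laws.
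2. Given the values on a set $X$ of sites, the law on the remaining sites is Husimi, with density matrix proportional to $\langle z_X|\varpi|z_X\rangle$. The set $X$ may be random, provided the event $X=X_0$ depends only on the values in $X_0$.
3. A fixed value plus complex Gaussian noise of variance $1/\rho$ is Husimi, since it describes a coherent state.

Thus a law in which some sites carry fixed values becomes Husimi once noise is added at those sites. We call this operation *thawing*.

## III. Variational contour method

Group the sites into cells $c\in(\mathbb Z/N\mathbb Z)^2$ of $m$ sites each, and write $\Psi_c\in\mathbb C^m$ for the field in a cell. Consider any Hamiltonian for which the functional in Eq. (2) has the form
$$\mathcal E(\psi)=\langle\psi,K\psi\rangle+g\sum_c\big[W(\Psi_c)+G_c(\psi)\big]. \tag{3}$$
The $G_c$ are translates of a Hermitian form of fixed finite range. We assume the following for some subspace $V\subset\mathbb C^m$.

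**(H1)** $\langle\psi,K\psi\rangle=\sum_ck^0_c(\psi)$, where the $k_c^0$ are translates of a nonnegative Hermitian form of finite range. This form vanishes on constant configurations with value in $V$. Conversely, if $k^0_{c'}=0$ for all $c'$ within a fixed distance of $c$, then $\Psi_c\in V$ and $\Psi_{c+e_1}=\Psi_{c+e_2}=\Psi_c$.

**(H2)** $W$ is a real $U(1)$-invariant polynomial of degree $d\ge2$, and $W\ge|\Psi|^d/C-C$. We normalize $\min_VW=0$.

The minimizers $M=\{\Psi\in V:W(\Psi)=0\}$ form a compact real algebraic set. It has finitely many components $M_j$, and any two points of a component are joined within it by a path of uniformly bounded length [15]. Fix $v_j\in M_j$, and fix $\delta<1$ such that different components are at least $4\delta$ apart. Define
$$\varphi_j(\Psi)=\min\{1,\operatorname{dist}(\Psi,M_j)\},\qquad \bar\varphi_j=N^{-2}\sum_c\varphi_j(\Psi_c).$$
Let $\zeta$ be the largest of $g$, $1/(g\rho)$ and the moduli of the coefficients of $G_c$.

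**Theorem 1.** *Assume (H1) and (H2). For every $\gamma>0$ there is $\zeta_0>0$ such that, for $\zeta\le\zeta_0$ and all sufficiently large $N$, every pure or mixed ground state satisfies*
$$\mathbb E\min_j\bar\varphi_j\le\gamma .$$

No symmetry between the components is assumed, and they may have any dimension.

The proof uses constants chosen in this order: $\tau$ small, $\varepsilon=\tau^2$, $\ell$ large, $\zeta$ small, and $N$ large. The letter $C$ denotes constants independent of all of these, and $C_\varepsilon$ may depend on $\varepsilon$. The notation $o(\cdot)$ refers to $\zeta\to0$ and is uniform in $N$ and in the regions considered. Distances between cells are measured in the maximum norm.

### A. Local energy

Let the *window* $Q_c$ consist of the cells within distance $b$ of $c$. With $\Pi$ the projection onto $V^\perp$, put
$$\Delta_c=|\Pi\Psi_c|^2+\sum_{c'\in Q_c}|\Psi_{c'}-\Psi_c|^2 .$$
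In finite dimensions, a nonnegative form dominates a multiple of any nonnegative form that vanishes on its kernel. By (H1), a local average of the $k^0_{c'}$ therefore dominates a multiple of $|\Pi\Psi_c|^2+\sum_\mu|\Psi_{c+e_\mu}-\Psi_c|^2$. Subtract this multiple and spread each of its terms evenly over the windows that contain it. For a sufficiently large fixed $b$, this gives $\langle\psi,K\psi\rangle=\sum_ck_c$, where $k_c$ depends only on $Q_c$ and $\Delta_c/C\le k_c\le C\Delta_c$.

Let $\overline W_c$ be the average of $W$ over $Q_c$. The function $k_c/2g+\overline W_c+G_c$ is coercive, uniformly for small $\zeta$. By compactness its infimum tends to zero as $\zeta\to0$. Outside any fixed neighborhood of the constant configurations in $M$, it stays above a positive constant. Hence, for a suitable constant $\eta=o(1)$, the local energy
$$e_c=k_c+g(\overline W_c+G_c+\eta)$$
is nonnegative and has the following properties. Here $|\psi|_c=\max_{c'\in Q_c}|\Psi_{c'}|$ and $\varrho_c=\operatorname{dist}(\Psi_c,M)$.

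- **(E1)** $\Delta_c\le Ce_c$ and $g|\psi|_c^d\le C(g+e_c)$.
- **(E2)** For each $\varepsilon'>0$ there is $\kappa_{\varepsilon'}>0$ such that, for small $\zeta$, we have $e_c\ge\kappa_{\varepsilon'}g(1+|\psi|_c^d)$ unless all cells of $Q_c$ lie within $\varepsilon'$ of a single component.
- **(E3)** $e_c\le C\Delta_c+Cg\sum_{c'\in Q_c}(\varrho_{c'}+\varrho_{c'}^d)+o(g)$.

We use $\sum_ce_c$ as the energy, since it differs from $\mathcal E$ by a constant.

Thawing a set $X$ of cells raises the expectation of any partial sum of the $e_c$ by at most
$$\frac C\rho\sum_{c\in X}(1+g|\Psi_c|^d). \tag{4}$$
Indeed, the noise is centered, it adds a constant to each quadratic term, and $W$ involves only one cell.

Let $e_0$ be the ground-state energy per cell. Testing with a coherent state at $v_j$ gives $0\le e_0=o(g)$. By (E1) and (E2), every ground state then satisfies
$$\mathbb E\,N^{-2}\sum_c(\Delta_c+\varrho_c^2)=o(1). \tag{5}$$

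### B. Blocks and labels

Put $\xi=g^{-1/2}$ and $R=\ell\xi$. Divide the torus by a grid into $n\times n$ rectangular *blocks* with sides between $R$ and $2R$. A block contains at most $4\ell^2/g$ cells.

Write $e(B)=\sum_{c\in B}e_c$. Call $B$ *good* if $e(B)\le\tau\ell$, and *bad* otherwise. By Eq. (4) and (E1), thawing cells in the windows of $B$ costs at most $o(1)[1+e(B)]$. Let $\beta_j(B)$ be the fraction of cells of $B$ with $\operatorname{dist}(\Psi_c,M_j)\ge\delta$.

**Lemma 1.** *Each good block has a unique label $j$ with $\beta_j(B)\le C[e(B)/\ell]^2\le C\tau^2$. Good blocks that share a side have the same label.*

*Proof.* Call a row or column of cells in $B$ *clean* if its energy is less than $\kappa/\xi$, where $\kappa$ is a small fixed constant. By (E1) and the Cauchy-Schwarz inequality, $\Psi$ changes by at most $C\sqrt\kappa\le\delta/2$ over a distance $\xi$ along a clean line.

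Suppose a cell of a clean line had $\varrho_c\ge\delta$. Then at least $\xi/2$ of its cells would have $\varrho\ge\delta/2$. By (E2) the line would have energy at least $\kappa_{\delta/2}/2\xi$, which is impossible for small $\kappa$. Thus each clean line lies within $\delta$ of one component.

The fraction of rows that are not clean is at most $e(B)/\kappa\ell\le1/4$, and the same holds for columns. Clean rows and columns cross, so they all select the same $j$. A cell counted by $\beta_j$ lies in an unclean row and an unclean column, which gives the bound.

Two good blocks sharing a side have a line that is clean in both. The field changes by at most $\delta/2$ where this line crosses the side, so the labels agree. ∎

Blocks are *adjacent* if they share a side or a corner. A *cluster* is a maximal set of bad blocks connected by adjacency. Components of a complement will always be taken through sides. The *collar* of a union of blocks $Z$ consists of the blocks of $Z$ adjacent to its complement.

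We use Kesten's boundary theorem in the form proved by Timár [16]. If a finite planar set $Y$ of blocks is connected by adjacency, then the collar of each component of its complement is connected through sides. This collar consists of the blocks of the component that are adjacent to $Y$.

It follows that **two blocks lying in the exterior of every cluster have the same label**. To see this, join them by a path. Replace the part between its first and last contact with a cluster by a detour through the exterior collar of that cluster. The detour consists of good blocks. Repeat until no cluster is met, and apply Lemma 1.

### C. Gluing

The next lemma attaches a configuration to $v_j$ at a cost much smaller than that of a domain wall, even if the phase winds along the boundary.

**Lemma 2.** *Let $Z$ be a union of blocks and fix $j$. There is a random cell-by-cell map $\psi\mapsto\psi'$ with the following properties.*

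*(a) $\psi'=v_j$ within distance $R/4$ of $Z^c$, including $Z^c$ itself, and $\psi'=\psi$ beyond distance $3R/4$.*

*(b) The value $v_j$ is never changed, and $|\Psi'_c|\le|\Psi_c|+C$.*

*(c) Except with probability $C/(\varepsilon\ell)$, a given cell is either unchanged or set to $v_j$.*

*(d) Averaged over the map, the energy of a collar block $B$ increases by at most*
$$C\ell\,[\varepsilon+\beta_j(B)]+C_\varepsilon\,e(B)/\ell+o(1). \tag{6}$$

*Proof.* Tile $\mathbb C^m$ by cubes of side $\varepsilon$. Shift the tiling along the diagonal by one of $\lceil\varepsilon^{-2}\rceil$ equally spaced amounts, chosen at random. Let
$$\chi(\Psi)=\min\{1,\varepsilon^{-3}\operatorname{dist}(\Psi,\text{faces of the cubes})\}.$$
For each $\Psi$, we have $\chi(\Psi)=1$ except with probability $C\varepsilon^2$.

To each cube attach a path $\pi:[0,1]\to M_j$ that starts at $v_j$ and has speed at most $C$. If the cube is within $\varepsilon$ of $M_j$ and does not contain $v_j$, let the path end within $\varepsilon$ of the cube. Otherwise take the constant path. Using the path of the cube containing $\Psi$, define
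$$\Phi_s(\Psi)=v_j+\chi(\Psi)\,[\pi(\varepsilon s)-v_j],\qquad 0\le s\le1/\varepsilon .$$
Put $\Phi_s=v_j$ for $s<0$ and $\Phi_s(\Psi)=\Psi$ for $s\ge1+1/\varepsilon$. Interpolate linearly on the remaining unit interval, which we call the *last stage*.

The map $\Phi_s$ is $C_\varepsilon$-Lipschitz in $\Psi$, and $|\Pi\Phi_s(\Psi)|\le|\Pi\Psi|$. Its speed in $s$ is at most $C\varepsilon$ before the last stage. During the last stage the speed is $\sigma(\Psi)=|\Psi-\Phi_{1/\varepsilon}(\Psi)|$.

Choose $t$ independently and uniformly in $[R/4,R/2]$, and set
$$\Psi_c'=\Phi_{s(c)}(\Psi_c),\qquad s(c)=[\operatorname{dist}(c,Z^c)-t]/\xi .$$
For large $\ell$, properties (a)–(c) hold.

If $Q_c$ misses the layer $0\le s\le1+1/\varepsilon$, then $e_c(\psi')$ equals either $e_c(\psi)$ or $o(g)$. Otherwise (E1) and (E3) give
$$e_c(\psi')\le C_\varepsilon e_c(\psi)+Cg\Big[\varepsilon^2+\sum_{c'\in Q_c}\mathbf 1_{\chi(\Psi_{c'})<1}\Big]+Cg\,I_c\sum_{c'\in Q_c}(\sigma_{c'}+\sigma_{c'}^d)+o(g).$$
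Here $\sigma_{c'}=\sigma(\Psi_{c'})$, and $I_c$ indicates that $Q_c$ meets the last stage.

Now average over the shift. The square bracket becomes at most $C\varepsilon^2$. If the whole window lies within $\varepsilon$ of $M_j$, then $\sigma\le C\varepsilon$ wherever $\chi=1$. If it lies within $\varepsilon$ of another component, then $\sigma\le C$. In all other cases (E2) applies. The average of the last sum is therefore at most
$$C\varepsilon+C\,\mathbf 1_{\operatorname{dist}(\Psi_c,M_j)\ge\delta}+C_\varepsilon e_c/g .$$
The window meets the layer with probability at most $C/(\varepsilon\ell)$, and the last stage with probability at most $C/\ell$. Summing over the at most $4\ell^2/g$ cells of $B$ gives Eq. (6). ∎

For a good block with label $j$, Eq. (6) and the cost of thawing together amount to at most $C\tau^2\ell$. This is small compared with the energy $\tau\ell$ of a bad block.

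### D. Lower bound for domains

Extend the block grid periodically to the plane. A *domain* is a set $D$ of blocks contained in an $(n-1)\times(n-1)$ square, together with a label for each block outside $D$. Adjacent outside blocks must have equal labels, but different holes may have different labels. Let $|D|$ be the number of cells of $D$, and $|\partial D|$ the number of block sides on its boundary.

A law is *admissible* if $\psi=v_j$ within distance $b$ of each outside block with label $j$, and the law is Husimi on the remaining cells. Outside blocks are then good and carry their assigned labels. Define
$$F(D)=\inf_{\rm admissible}\mathbb E\sum_{c\in D}(e_c-e_0).$$

**Lemma 3.** *There is a constant $C_1$, independent of $\tau$, such that every domain satisfies $F(D)\ge-C_1\varepsilon\ell\,|\partial D|$.*

*Proof.* The constant $C_1$ will be fixed in Step 3. Suppose the claim fails, and take a counterexample $D$ with the fewest blocks. Choose an admissible law that violates the bound and comes within $\zeta$ of $F(D)$. Let $j$ be the label at infinity.

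*Step 1: cutting along an explored set.* Let $Y$ be a random set of blocks, connected by adjacency and containing a bad block. Suppose that all other blocks adjacent to $Y$ are good. Suppose also that the event $Y=Y_0$ is determined by the field in the windows of the blocks in or adjacent to $Y_0$. Condition on $Y$ and on this field. The unrevealed cells still have a Husimi law.

Let $Z$ be a component of the complement of $Y$. By Lemma 1 and the boundary theorem, its collar has a single label $j(Z)$. Regard $D\cap Z$ as a domain by giving the blocks outside $Z$ the label $j(Z)$ and keeping the old labels on $Z\setminus D$. These labels are consistent, because a block of $Z\setminus D$ in the collar already has label $j(Z)$.

Apply Lemma 2 to $Z$. By (a) and (b), the result has the boundary values required for $D\cap Z$. Thaw the revealed cells whose values are not prescribed; all of them lie in windows of collar blocks. We obtain an admissible law for $D\cap Z$, at a cost of at most $C\tau^2\ell$ per collar block.

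Every bad block belongs to $D$, so each $D\cap Z$ is smaller than $D$ and obeys the claim. Write $\#Y$ for the number of blocks of $Y$ and $\#Y_{\rm bad}$ for the number of bad ones. The collars contain at most $8\#Y$ blocks, and $\sum_Z|\partial(D\cap Z)|\le|\partial D|+4\#Y$. Adding the energy in $D\cap Y$ and using $e_0|B|=o(1)$, we find
$$\mathbb E\Big[\sum_{c\in D}(e_c-e_0)\,\Big|\,\text{revealed data}\Big]\ge-C_1\varepsilon\ell|\partial D|+\tau\ell\,\#Y_{\rm bad}-C(1+C_1)\tau^2\ell\,\#Y. \tag{7}$$

*Step 2: the counterexample is almost entirely in phase $j$.* Fix any block $B$ and reveal the field in its windows. If $B$ is good with label $j$, thaw the revealed cells whose values are not prescribed. The resulting law is admissible for $D$, so the conditional energy was at least $F(D)-o(1)$.

Otherwise some cluster contains or surrounds $B$, by Sec. III B. Follow the row of blocks to the right from $B$, stopping at the first block of such a cluster. Let $Y$ be this segment together with all clusters that meet it or are adjacent to it. This set satisfies the conditions of Step 1.

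The final cluster also meets the row at or to the left of $B$. It therefore has at least as many blocks as the segment, and $\#Y\le2\#Y_{\rm bad}$. For small $\tau$, Eq. (7) shows that the conditional energy exceeds $F(D)+\tau\ell/2$.

The unconditional energy is at most $F(D)+\zeta$. Hence
$$\mathbb P(B\text{ is bad or has a label other than }j)=o(1),$$
uniformly in $B$. In particular, all outside blocks have label $j$.

Our law also satisfies $\mathbb E\sum_{c\in D}e_c\le e_0|D|=o(g)|D|$. Together with (E2) and Lemma 1, this gives
$$\mathbb E\sum_{c\in D}\varphi_j(\Psi_c)=o(1)\,|D|. \tag{8}$$

*Step 3: insertion into a metastable state.* Let $e^{(j)}$ be the infimum of the energy per cell over Husimi laws on the torus that satisfy the constraint $\mathbb E\bar\varphi_j\le\varepsilon$. The coherent state at $v_j$ is allowed, so $e_0\le e^{(j)}=o(g)$.

Choose such a law with total energy within $\zeta$ of the infimum, and average it over cell translations. Every block then has $\mathbb E\,e(B)=o(1)$ and $\mathbb E\beta_j(B)\le\varepsilon/\delta$.

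Place $D$ in the torus and apply Lemma 2 to this law on $Z=D^c$. Fill $D$ independently with the law of Step 2. Thaw the collar of $Z$ and the fixed cells of $D$. The result is a Husimi law on the torus.

The collar has at most $C|D|$ cells. By Eq. (8) and Lemma 2(c), the new law satisfies
$$\mathbb E\sum_c\varphi_j(\Psi_c)\le\varepsilon(N^2-|D|)+\Big[\frac C{\varepsilon\ell}+o(1)\Big]|D|\le\varepsilon N^2$$
for large $\ell$. It obeys the constraint, so its energy is at least $N^2e^{(j)}$. Equation (6) now gives
$$N^2e^{(j)}\le\mathbb E\sum_{c\in D}e_c+(N^2-|D|)\,e^{(j)}+C_2\varepsilon\ell|\partial D|,$$
where $C_2$ is independent of $C_1$ and $\tau$. Since $e^{(j)}\ge e_0$, this contradicts our choice of law if we take $C_1=C_2$. ∎

### E. Proof of Theorem 1

Take a ground state on the torus. Choose one row and one column of blocks. Let $Y$ be this cross together with all clusters that meet it or are adjacent to it.

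Cut the torus open along the cross. Each component of the complement of $Y$ is then a planar domain with a single boundary label. The argument of Step 1 and Lemma 3 give
$$0=\mathbb E\sum_c(e_c-e_0)\ge\tau\ell\,\mathbb E\#Y_{\rm bad}-C\tau^2\ell\,(\mathbb E\#Y_{\rm bad}+2n).$$
Therefore $\mathbb E\#Y_{\rm bad}\le C\tau n$.

For a cluster $\mathcal C$, let $s(\mathcal C)$ be the larger of the numbers of rows and of columns that it meets. It has at least $s(\mathcal C)$ blocks, and a uniformly chosen cross meets it with probability at least $s(\mathcal C)/n$. Averaging over crosses yields
$$\mathbb E\sum_{\mathcal C}s(\mathcal C)^2\le C\tau n^2 .$$

With probability at least $1-C\tau$, all clusters thus have $s(\mathcal C)\le n/4$. Each is then contained in a square of side $s(\mathcal C)$. By the detour argument, all blocks outside these squares are good and have one common label. The squares cover an expected fraction at most $C\tau$ of the torus. Lemma 1 and Eq. (5) give $\mathbb E\min_j\bar\varphi_j\le C\tau+o(1)$, which proves the theorem. ∎

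## IV. Vortex solid at rational flux

The magnetic translations
$$T_1\psi(x,y)=\psi(x+1,y),\qquad T_2\psi(x,y)=\omega^x\psi(x,y+1)$$
are symmetries of Eq. (1). For a local number-conserving observable $\hat O$ with magnetic translates $\hat O_r$, define the structure factor
$$\mathcal S(k)=L^{-4}\sum_{r,r'}e^{ik\cdot(r-r')}\langle\hat O_r\hat O_{r'}\rangle .$$
By vortex-solid order we mean a Bragg peak of $\mathcal S$ at a nonzero wave vector in $(2\pi/q)\mathbb Z^2$, taken modulo $2\pi$.

**Theorem 2.** *Let $f=p/q$ be any non-integer rational flux. Assume one of the following.*

*(a) $J_1,J_2>0$ are arbitrary, $k_0\ge q^2$, and $(w_3,\dots,w_{k_0})$ lies outside a certain set of Lebesgue measure zero.*

*(b) $k_0=2$, and $J_2/J_1$ is below a positive threshold depending on $f$.*

*Then there are $\zeta_0,\mathcal S_0>0$ and a bounded local observable with the following property. If $g\le\zeta_0$, $g\rho\ge1/\zeta_0$ and $L=qN$ is sufficiently large, every ground state satisfies*
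$$\sum_{k\in(2\pi/q)\mathbb Z^2,\ k\ne0}\mathcal S(k)\ge\mathcal S_0 .$$

In case (a), the multi-body couplings may be as small as desired. The constants depend on their values.

### A. The kinetic term

Take $q\times q$ cells. Chambers' relation [17] states that, for a monic polynomial $P$ of degree $q$,
$$P(A)=\sum_\mu J_\mu^q(S_\mu^q+S_\mu^{-q}).$$
Here $P(\lambda)-2J_1^q-2J_2^q$ is the characteristic polynomial of the Harper matrix
$$u_y\mapsto2J_1\cos(2\pi fy)\,u_y+J_2(u_{y+1}+u_{y-1}),\qquad y\in\mathbb Z_q .$$
By the Perron-Frobenius theorem, its largest eigenvalue is simple and has a positive eigenvector $u$. The relation shows that this eigenvalue is $\lambda_0$, and simplicity gives $P'(\lambda_0)>0$. Fourier transformation in $x$ identifies the space $V$ of cell-periodic solutions of $Kv=0$:
$$v(x,y)=\sum_{n\in\mathbb Z_q}z_n\,\omega^{nx}u_{y+n},\qquad z\in\mathbb C^q. \tag{9}$$

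To verify (H1), put $h(s)=P(\lambda_0)-P(\lambda_0-s)$. Then
$$h(K)=\sum_\mu J_\mu^q(S_\mu^q-1)^\dagger(S_\mu^q-1).$$
With $\Lambda=\|K\|$ and an integer $\nu$, define the polynomial $\tilde h$ by
$$s=\frac{h(s)}{h'(0)}(1-s/\Lambda)^{2\nu}+s^2\tilde h(s).$$
On $[0,\Lambda]$ we have $h(s)\le h'(0)s(1+Cs)$ and $(1-s/\Lambda)^{2\nu}\le(1+2\nu s/\Lambda)^{-1}$. Hence $\tilde h>0$ on this interval for large $\nu$, and
$$\langle\psi,K\psi\rangle=\sum_\mu\frac{J_\mu^q}{h'(0)}\big\|(S_\mu^q-1)(1-K/\Lambda)^\nu\psi\big\|^2+\langle K\psi,\tilde h(K)K\psi\rangle. \tag{10}$$

The strictly positive finite-range operator $\tilde h(K)$ is a sum of strictly positive local forms; compare Ref. [18]. To see this, consider all squares of cells of a given large size. Divide each matrix element between $c$ and $c'$ by the fraction of the squares containing $c$ that also contain $c'$. The modified operator is close in norm to $\tilde h(K)$, so it is strictly positive. Summing its restrictions to the squares and dividing by their area recovers $\tilde h(K)$.

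Equation (10) is therefore a sum of nonnegative local forms that vanish on $V$. If they vanish near a cell, then $K\psi=0$ there, and consequently $S_\mu^q\psi=\psi$. This proves (H1). Condition (H2) is immediate, and $G_c=0$.

### B. A criterion for Bragg peaks

The translations $T_1,T_2$ permute the components of $M$. We claim that Theorem 2 holds whenever
$$\text{no component of }M\text{ is invariant under both }T_1\text{ and }T_2. \tag{11}$$

Let
$$O(\Psi)=\sum_jj\,\max\{0,1-\operatorname{dist}(\Psi,M_j)/\delta\},$$
and let $O_r(\psi)$ be its value on the cell at the origin of $T_1^xT_2^y\psi$. For a periodic field in $M_j$, this is a $q$-periodic function $o_j(r)$ depending only on $j$. By condition (11), $o_j$ is not constant. For a general field and $r$ in the cell $c$,
$$|O_r-o_j(r)|\le C\,[\varphi_j(\Psi_c)+\Delta_c^{1/2}].$$
Theorem 1 and Eq. (5) show that the Fourier coefficients of $O_r$ are, in expectation, arbitrarily close to those of one of the $o_j$.

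Let $\hat O_r$ be the antinormal quantization of $O_r$. It is bounded and acts on a $q\times q$ square. For disjoint squares, $\langle\hat O_r\hat O_{r'}\rangle=\mathbb E\,O_rO_{r'}$. Overlapping squares contribute only $O(L^{-2})$ to $\mathcal S(k)$. By Parseval's identity, we may take $\mathcal S_0$ to be half the smallest spatial variance of the $o_j$.

### C. Generic on-site interaction

We verify condition (11) in case (a), using convexity in the manner of Mañé [19]. Put $P_k(v)=\sum_{r\in\text{cell}}|v_r|^{2k}$. The function $\min_{v\in V}\sum_kw_kP_k(v)$ is concave in $(w_3,\dots,w_{k_0})$, so it is differentiable almost everywhere.

At a point of differentiability, all minimizers have the same $P_3,\dots,P_{k_0}$, because these numbers form the gradient. The minimum value and stationarity under rescaling, $\sum_kkw_kP_k=0$, then determine $P_1$ and $P_2$. Since $k_0\ge q^2$, Newton's identities show that all minimizers have the same multiset of densities $|v_r|^2$.

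Only finitely many density profiles can therefore occur, and the profile is fixed on each component. If it is not uniform, some translation moves the component.

Suppose instead that the profile is uniform. It is nonzero because $w_1<0$. Define the gauge-invariant bond angles by $e^{i\theta}=\bar v_r(S_\mu v)_r/|v_r|^2$. The real part of $Av=\lambda_0v$ reads
$$\lambda_0=\sum_{\text{four bonds at }r}J_\mu\cos\theta .$$
If one angle were $\pi$, this would give $\lambda_0\le2\max(J_1,J_2)$. However, testing the Harper matrix on a single site and on the constant vector gives $2J_1$ and $2J_2$. Neither test vector is an eigenvector, so $\lambda_0>2\max(J_1,J_2)$.

All angles thus lie in $(-\pi,\pi)$ and vary continuously along the component. Their oriented sum around a plaquette is $2\pi(\Omega-f)$, where the integer $\Omega$ is the vortex number. The pattern of $\Omega$ is therefore fixed on the component. By periodicity its average is $f$, which is not an integer. The pattern cannot be uniform, and condition (11) follows.

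### D. Pure two-body repulsion

We turn to case (b). For $q=2$, the choice $z=(1,i)$ in Eq. (9) has uniform modulus. A multiple of it minimizes $|v|^4-2|v|^2$ at every site. All minimizers are then uniform, and the vortex-number argument above applies.

Let $q\ge3$ and $t=J_2/J_1\to0$. Normalize $u_0=1$. Perturbation theory gives
$$u_1=u_{-1}=\frac t{2-2\cos2\pi f}+O(t^2),$$
and all other entries are $O(t^2)$. The norm of $v$ is proportional to that of $z$. Hence $M$ is a rescaled copy of the set of minimizers, on $|z|=1$, of
$$\frac1q\sum_{r\in\text{cell}}|v_r|^4=\sum_n|z_n|^4+u_1^2\sum_n\Big[8|z_n|^2|z_{n+1}|^2+4\operatorname{Re}(\bar z_n^2z_{n+1}z_{n-1})\Big]+O(t^3).$$
The remainder is uniform in $z$. Every limit of minimizers therefore has the form $z_n=q^{-1/2}e^{i\vartheta_n}$ and minimizes
$$\sum_n\cos\alpha_n,\qquad \alpha_n=\vartheta_{n+1}-2\vartheta_n+\vartheta_{n-1}.$$

The only constraint on the $\alpha_n$ is $\sum_n\alpha_n\equiv0\pmod{2\pi}$. Each solution determines $z$, up to an overall phase, in exactly $q$ ways. These are permuted cyclically by $T_1:z_n\mapsto\omega^nz_n$.

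For even $q$, the minimum is at $\alpha_n=\pi$. This describes rows of vortices, each displaced from the next by half a spacing. For odd $q$, stationarity requires $\sin\alpha_n$ to be constant, so $\alpha_n\in\{a,\pi-a\}$. If $k$ of the angles equal $\pi-a$, then $(q-2k)a+k\pi\equiv0$. Since $q-2k\ne0$, there are finitely many solutions.

In both cases the limits lie on finitely many disjoint phase circles, none of which is fixed by $T_1$. For small $t$, each component of $M$ lies close to just one of these circles and is therefore moved by $T_1$. This verifies condition (11) and completes the proof of Theorem 2. ∎

## V. Haldane-Bose-Hubbard model

On the honeycomb lattice, take nearest-neighbor hopping $J_1A_1$ and next-nearest-neighbor hopping $J_2A_2$ with phase $\pi/2$, as in Refs. [6,7]. Let $b_1,b_2,b_3$ be next-nearest-neighbor vectors with sum zero, and put $\theta_i=k\cdot b_i$. The Bloch matrix of $A_1$ is off-diagonal, and
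$$A_1^2=3+2\sum_i\cos\theta_i,\qquad A_2=2\sigma_z\sum_i\sin\theta_i .$$
Write
$$J_2=J_1/\sqrt3+\lambda g,\qquad K=3J_1-J_1(A_1+A_2/\sqrt3).$$
The Hamiltonian is Eq. (1) with $k_0=2$ and with $K$ replaced by $K-\lambda gA_2$. The interaction is thus the pure Hubbard repulsion. The term proportional to $\lambda$ supplies $G_c$ in Eq. (3).

Since $A_1$ and $A_2$ anticommute and $\theta_1+\theta_2+\theta_3=0$, expansion of the trigonometric functions gives
$$6J_1K=K^2+J_1^2\sum_{i<j}\Big[\tfrac13|e^{i\theta_i}-e^{i\theta_j}|^2+\tfrac23(\cos\theta_i-\cos\theta_j)^2\Big]. \tag{12}$$
Take six-site cells on the lattice generated by the vectors $b_i-b_j$. The first term in the bracket controls the differences between neighboring cells, and $K^2$ controls $K\psi$. Thus Eq. (12) proves (H1).

The space $V$ consists of the fields equal to $z_0+z_\pm e^{\pm ik_*\cdot r}$ on the two sublattices, where $k_*$ is a corner of the Brillouin zone. Since $W=\sum_r(|\psi_r|^2-1)^2$, the minimizers have unit modulus. This requires $z_0\bar z_\pm=0$. There are therefore exactly two components,
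$$M_{\rm SF}=\{|z_0|=1,\ z_\pm=0\},\qquad M_{\rm CSF}=\{z_0=0,\ |z_\pm|=1\},$$
which are the mean-field states of Ref. [7]. One is a circle and the other a two-torus, so no symmetry relates them.

We distinguish them by $X=\langle\psi,A_2\psi\rangle/6N^2$, which equals $0$ on $M_{\rm SF}$ and $3\sqrt3$ on $M_{\rm CSF}$. Its expectation is the physical quantity $\langle a^\dagger A_2a\rangle/6N^2\rho$.

**Theorem 3.** *For every $\gamma>0$ there are $\lambda_1,\zeta_0>0$ such that the following holds for $g\le\zeta_0$, $g\rho\ge1/\zeta_0$ and all sufficiently large $N$.*

*(i) For $|\lambda|\le\lambda_1$, every ground state has $\mathbb E\min(\bar\varphi_{\rm SF},\bar\varphi_{\rm CSF})\le\gamma$.*

*(ii) There is $\lambda_N\in[-\lambda_1,\lambda_1]$ such that every ground state satisfies*
$$\mathbb EX\le\gamma\quad\text{if }\lambda\le\lambda_N-N^{-2},\qquad \mathbb EX\ge3\sqrt3-\gamma\quad\text{if }\lambda\ge\lambda_N+N^{-2}.$$

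*Proof.* Part (i) is Theorem 1, which we apply with a tolerance much smaller than $\gamma$. Let $j(\psi)$ minimize $\bar\varphi_j$, and let $X_j$ be the value of $X$ on $M_j$. Since $X$ is an average of local quadratic forms, Theorem 1 and Eq. (5) make $\mathbb E|X-X_{j(\psi)}|$ as small as we wish throughout $|\lambda|\le\lambda_1$.

Fix $\lambda_1$ and decrease $g$ and $1/(g\rho)$ further. We have $\mathcal E_\lambda=\mathcal E_0-6N^2g\lambda X$, and Sec. III A gives $\mathcal E_0\ge-o(g)N^2$. Comparison with the coherent SF and CSF states yields
$$\mathbb EX\le o(1)\ \text{ at }\lambda=-\lambda_1,\qquad \mathbb EX\ge3\sqrt3-o(1)\ \text{ at }\lambda=\lambda_1 .$$
At fixed $N$, limits of ground states are ground states, and so are mixtures of ground states at the same $\lambda$. Hence at some $\lambda_N$ there is a ground state with $\mathbb EX=3\sqrt3/2$.

In this state, reveal one uniformly chosen cell and record the nearest component. By part (i), the result equals $j(\psi)$ with probability close to one. Each outcome therefore has probability at least $1/3$, and the conditional mean of $X$ is within $\gamma/2$ of the corresponding $X_j$.

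Thaw the revealed cell. This does not change the mean of $X$, and by Eq. (4) it costs at most $C/\rho$ on average. Both conditional laws have at least the ground-state energy, so each exceeds it by at most $C/\rho$.

Now use the conditional CSF law as a trial state at $\lambda>\lambda_N$. Any ground state at $\lambda$ must satisfy
$$6N^2g(\lambda-\lambda_N)\,(3\sqrt3-\gamma/2-\mathbb EX)\le C/\rho .$$
For $\lambda-\lambda_N\ge N^{-2}$ and large $g\rho$, this is the second inequality of (ii). The conditional SF law gives the first. ∎

Along any sequence of sizes for which $\lambda_N$ converges, part (ii) gives a discontinuity in the derivative of the limiting energy density with respect to $J_2$. The transition is therefore of first order. Part (i) excludes a macroscopic spatial mixture of SF and CSF across the transition region, including the transition point itself.

## VI. Conclusion

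We have shown that, at weak coupling and high filling, lattice bosons select a single component of their mean-field minimizers in the thermodynamic limit. On the square lattice this gives vortex-solid order at every rational flux, extending the fourteen numerical examples of Ref. [6]. On the honeycomb lattice it establishes, in this regime, the direct first-order transition predicted in Ref. [7] and rules out an intermediate SF+CSF phase.

The theorems concern zero temperature and fixed chemical potential. Their constants are not evaluated, and they do not reach the fillings of one or two particles per site simulated in Ref. [6]. They establish spatial order but do not assert long-range phase coherence.

For isotropic hopping with strictly two-body repulsion, the problem at a given flux is reduced to the finite-dimensional condition (11). We have not verified that condition for general $q$. Doing so would remove the weak multi-body terms from Theorem 2(a).
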